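\documentclass{article}

\usepackage[margin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tcolorbox}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\obj}{\mathcal{O}}

\title{A Short Proof That Consistent Local Priority Mechanisms\\ Are Group Strategy-proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Root and Ahn showed that, under any constraint, a local priority mechanism is group strategy-proof if its local compromiser assignment is forward and backward consistent. We give a short, self-contained proof. Forward consistency allows the agents to compromise in any order. Given one agent, we first carry out the compromises that the others must make whatever she holds, and only then let her move. A single application of backward consistency shows that once she stops, she never moves again. She therefore picks from a menu that she cannot influence, and her pick determines the whole allocation. This rules out manipulation by groups.
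\end{abstract}

A local priority mechanism starts every agent at her favorite object and, for as long as the allocation is infeasible, sends designated agents one place down their rankings. \citet{RoAh23} introduced these mechanisms and showed that they include serial dictatorship, top trading cycles and deferred acceptance for school choice. Their main theorem (Theorem 1 there) says that two consistency conditions on the designated agents guarantee group strategy-proofness. This paper proves that theorem, under the same hypotheses, by a direct argument.

The original proof, the only earlier one we know, removes agents one at a time. After showing that the order of compromises is irrelevant, Root and Ahn fix one agent's report and build a new compromiser assignment, on a new constraint, for the remaining agents. They prove that it induces the marginal mechanism, that it is forward consistent, and, by lifting paths to the original problem, that it is backward consistent. When two agents are left, they apply the characterization of two-agent mechanisms in \citet{RoAh20}, together with the fact that only coalitions of size at most two need to be checked. Our proof needs neither the new assignments, nor the induction on agents, nor the two-agent characterization. It runs the given algorithm in a convenient order and uses backward consistency once.

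The plan comes from \citet[Section 4]{GHT22}. They prove that top trading cycles is strategy-proof by clearing cycles without a given agent for as long as possible, which exposes her menu in the sense of \citet{Hammond79}. A general constraint has no cycles to clear. What we add is a substitute, the compromises that are required \emph{whichever object the given agent holds}, and the observation that backward consistency makes this substitute work. The two supporting steps are known, and we prove both in full. Order independence is a variant of Proposition 6 of \citet{RoAh23}, whose interleaving argument we shorten with the triangle property that \citet{Takahashi95} used for the Church--Rosser theorem. The step from individuals to groups is the standard argument that strategy-proofness and nonbossiness imply group strategy-proofness \citep[Lemma 1]{Papai00}.

Section \ref{sec: preliminaries} sets out the model, and section \ref{sec: LP} recalls the mechanisms and the consistency conditions. Section \ref{sec: incentives} states two propositions and the theorem. Section \ref{sec: discussion} notes that the argument works under a weaker hypothesis. The three proofs are in the appendix and rely on no outside result.

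\section{Preliminaries}\label{sec: preliminaries}

The model is that of \citet{RoAh23}. There are agents $N=\{1,\dots,n\}$ and a finite set of objects $\obj$. An allocation is a vector $x\in\obj^N$, and it is feasible if it lies in a given nonempty set $C\subset\obj^N$, the constraint. All inclusions are weak. We put $d(x,y)=\{i: x_i\neq y_i\}$. When an agent $j$ has been singled out, $(b,y)$ denotes the allocation that gives the object $b$ to $j$ and the suballocation $y\in\obj^{N-\{j\}}$ to the others.

Agent $i$ may have any strict ranking $\succ_i$ of $\obj$, with weak version $\succsim_i$. For a profile $\succ$, the vector of favorite objects is $\tau_1(\succ)$. A mechanism $f$ maps profiles to feasible allocations.

\begin{definition}
A mechanism $f$ is \textbf{group strategy-proof} if no profile $\succ$, coalition $M\subset N$ and joint report $\succ'_M$ satisfy $f_j(\succ'_M,\succ_{-M})\succsim_j f_j(\succ)$ for all $j\in M$, with strict preference for some $j\in M$.
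\end{definition}

\section{Local Priority Mechanisms}\label{sec: LP}

A \textbf{local compromiser assignment} attaches to each allocation $x$ a set of agents $\alpha(x)$, which is empty exactly when $x$ is feasible. An agent \textbf{compromises} by exchanging the object she holds for the next one in her ranking. The local priority algorithm starts at $\tau_1(\succ)$, and while the current allocation $x$ is infeasible, all members of $\alpha(x)$ compromise at once. It fails if one of them already holds her last choice. If it fails at no profile, $\alpha$ is \textbf{implementable}, and $LP_\alpha(\succ)$ denotes the feasible allocation at which it stops.

Root and Ahn impose the following two conditions.

\begin{definition}
The assignment $\alpha$ is \textbf{forward consistent} if $d(x,y)\subset\alpha(x)$ implies $\alpha(x)-d(x,y)\subset\alpha(y)$.
\end{definition}

Call a sequence of allocations \textbf{acyclic} if no agent returns to an object she has left. Infeasible allocations $x$ and $y$ are \textbf{$i$-connected} if some acyclic sequence $x=z^1,z^2,\dots,z^p=y$ has $d(z^1,z^2)=\{i\}$ and $d(z^l,z^{l+1})\subset\alpha(z^l)$ for every $l<p$.

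\begin{definition}
The assignment $\alpha$ is \textbf{backward consistent} if, whenever $x$ and $y$ are $i$-connected, $i\in\alpha(x')$ for every $x'$ with $d(x,x')\subset\alpha(y)-\{i\}$. It is \textbf{consistent} if it is both forward and backward consistent.
\end{definition}

\section{Incentives}\label{sec: incentives}

\subsection{The Order of Compromises}

Fix a profile $\succ$. Write $x\to y$ if $y$ results from $x$ when the members of some subset of $\alpha(x)$, possibly empty, each compromise once. An allocation is \textbf{reachable} if a finite chain of such steps leads to it from $\tau_1(\succ)$. The first proposition says that, however the compromises are scheduled, nobody runs out of objects and the outcome is the same.

\begin{proposition}\label{prop: order}
Let $\alpha$ be implementable and forward consistent, and let $x$ be reachable at $\succ$. Then (a) no member of $\alpha(x)$ holds her last choice at $x$, and (b) if $x$ is feasible, $x=LP_\alpha(\succ)$.
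\end{proposition}

\subsection{Menus and Group Strategy-proofness}\label{sec: menus}

Now single out an agent $j$. Say that an agent $i\neq j$ is \textbf{forced} at a suballocation $y\in\obj^{N-\{j\}}$ if
\[
i\in\alpha(c,y)\quad\text{for every } c\in\obj.
\]
We schedule the compromises as follows.

\begin{tcolorbox}
\fbox{Stage 1} Start the agents other than $j$ at their favorite objects. While some agent is forced, the lowest-numbered such agent compromises. Call the resulting suballocation $y^*$, and define $j$'s \textbf{menu} to be $B=\{b\in\obj: j\notin\alpha(b,y^*)\}$.

\vspace{0.2cm}
\fbox{Stage 2} Agent $j$ starts at her favorite object and compromises until she holds an object $b\in B$.

\vspace{0.2cm}
\fbox{Stage 3} Start at $(b,y^*)$. While the current allocation $x$ is infeasible, the lowest-numbered member of $\alpha(x)$ compromises.
\end{tcolorbox}

Stage 1 does not use $j$'s report, so $y^*$ and $B$ depend only on $\succ_{-j}$.

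\begin{example}
Consider top trading cycles where agents $1,2,3$ own the houses $a,b,c$ respectively. Each agent points to the owner of the house she holds, and $\alpha(x)$ consists of those who point into a cycle from outside it. Let $j=3$, let agent $1$ top-rank $a$, and let $a\succ_2 c\succ_2 b$. Agent $2$ is forced at $(a,a)$ and moves to $c$. Nobody is forced at $(a,c)$, since giving $b$ to agent $3$ would be feasible. Agent $3$'s menu is $\{b,c\}$. If she picks $b$, Stage 3 stops at once. If she picks $c$, it moves agent $2$ to $b$. Either way she keeps her pick.
\end{example}

This is what happens in general. If $j$ had to move again in Stage 3, backward consistency would show that the first mover of that stage was forced at $y^*$, so Stage 1 could not have ended there.

\begin{proposition}\label{prop: menu}
Let $\alpha$ be implementable and consistent, and fix $j$ and $\succ_{-j}$. For every report $\succ_j$, the allocation $LP_\alpha(\succ_j,\succ_{-j})$ gives $j$ the $\succ_j$-best object of $B$. Two reports with the same best object in $B$ yield the same allocation.
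\end{proposition}

In familiar terms, $LP_\alpha$ is strategy-proof and nonbossy. Changing the reports of a coalition one member at a time then gives the theorem.

\begin{theorem}[Root and Ahn, 2023]\label{thm: main}
For every constraint $C$ and every implementable, consistent local compromiser assignment $\alpha$, the mechanism $LP_\alpha$ is group strategy-proof.
\end{theorem}

\section{Discussion and Further Directions}\label{sec: discussion}

The proof uses backward consistency only to find one forced agent. Theorem \ref{thm: main} therefore remains true if backward consistency is replaced by the following weaker condition: if $j\notin\alpha(x)$, and at some profile $x\to\cdots\to z$ with $j\in\alpha(z)$, then some agent is forced at $x_{-j}$.

The weakening is strict. Take house allocation with four agents and four houses, and let $\alpha(x)=\{i: x_i=x_k\text{ for some }k<i\}$. The lowest-numbered holder of a house is never asked to move, so $\alpha$ is forward consistent. For the same reason, every house that $i$ leaves stays occupied by a lower-numbered agent, so she compromises at most $i-1$ times and $\alpha$ is implementable. Whether $i\in\alpha(x)$ depends only on $x_1,\dots,x_i$. Hence an agent $j\notin\alpha(x)$ can become a compromiser later only if $\alpha(x)$ contains some $i<j$, and this $i$ is forced. Yet $\alpha$ is not backward consistent. The sequence $(a,a,b,b)$, $(a,a,b,c)$, $(a,b,b,c)$ makes its endpoints $4$-connected and $3\in\alpha(a,b,b,c)$, but $4\notin\alpha(a,a,c,b)$.

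This assignment induces serial dictatorship, so the example shows only that more assignments are covered. We leave open whether the weaker condition also covers more mechanisms.

\section{Appendix}

\subsection{Proof of Proposition \ref{prop: order}}

For any allocation $x$, let $T(x)$ be the result when every member of $\alpha(x)$ who does not hold her last choice compromises. Put $\mu=LP_\alpha(\succ)$. By implementability, $T^k(\tau_1(\succ))=\mu$ for some $k$. For all allocations $x$ and $y$,
\begin{equation}\label{eq: triangle}
x\to y\quad\text{implies}\quad y\to T(x).
\end{equation}
Indeed, $T(x)$ results from $y$ when the agents in $d(x,T(x))-d(x,y)$ compromise, and forward consistency places these agents in $\alpha(y)$.

Applying \eqref{eq: triangle} twice, $x\to y$ implies $T(x)\to T(y)$, and hence $T^k(x)\to T^k(y)$. If moreover $T^k(x)=\mu$, then $T^k(y)=\mu$, because $\alpha(\mu)=\emptyset$. Following a chain from $\tau_1(\succ)$, we conclude that $T^k(x)=\mu$ for every reachable $x$.

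Part (b) follows because $T$ fixes feasible allocations. For (a), suppose that $i\in\alpha(x)$ holds her last choice. She still holds it at $T(x)$, and $i\in\alpha(T(x))$ by forward consistency. Repeating this gives $i\in\alpha(T^k(x))=\alpha(\mu)=\emptyset$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop: menu}}

Fix $\succ_j$ and run the three stages of section \ref{sec: menus}, regarding $j$ as holding her favorite object during Stage 1. Each agent who is asked to compromise belongs to $\alpha(x)$ for the current allocation $x$, so every allocation visited is reachable. By Proposition \ref{prop: order}(a), every requested compromise is possible, and since rankings are finite, all three stages end. In particular, $B$ is nonempty and Stage 2 ends at its $\succ_j$-best object $b$. By Proposition \ref{prop: order}(b), Stage 3 ends at $LP_\alpha(\succ)$.

We claim that $j$ does not move in Stage 3. Let $z^1=(b,y^*),z^2,\dots$ be the allocations of that stage, and suppose that $j\in\alpha(z^p)$. Since $b\in B$, we have $j\notin\alpha(z^1)$. So $p\geq2$, and the single agent $i$ who moves from $z^1$ to $z^2$ is not $j$. Both $z^1$ and $z^p$ are infeasible, and the sequence is acyclic because agents only move down their rankings. Thus $z^1$ and $z^p$ are $i$-connected. For every object $c$,
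\[
d\big(z^1,(c,y^*)\big)\subset\{j\}\subset\alpha(z^p)-\{i\},
\]
so backward consistency gives $i\in\alpha(c,y^*)$. Then $i$ is forced at $y^*$, contradicting the stopping rule of Stage 1.

Hence $j$ receives $b$. Moreover, Stage 3 starts at $(b,y^*)$ and never consults $\succ_j$, so its outcome is determined by $b$ and $\succ_{-j}$. \qed

\subsection{Proof of Theorem \ref{thm: main}}

Let $\mu=LP_\alpha(\succ)$ and $\nu=LP_\alpha(\succ'_M,\succ_{-M})$, and suppose that $\nu_j\succsim_j\mu_j$ for all $j\in M$. For $j\in M$, let $\succ^*_j$ be $\succ_j$ with $\nu_j$ raised to the top. Starting from each of the two profiles, switch the members $j$ of $M$ to $\succ^*_j$ one at a time. By Proposition \ref{prop: menu}, a switch preserves the outcome if it preserves $j$'s best object in her menu, given the current reports of the others.

Start from $(\succ'_M,\succ_{-M})$. If the outcome before $j$'s switch is $\nu$, then $\nu_j$ is on her menu, and $\succ^*_j$ ranks it first. So the outcome remains $\nu$.

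Start from $\succ$. If the outcome before $j$'s switch is $\mu$, then $\mu_j$ is the $\succ_j$-best object on her menu. As $\nu_j\succsim_j\mu_j$, either $\nu_j=\mu_j$ or $\nu_j$ is not on the menu. In both cases $\mu_j$ is also the $\succ^*_j$-best object on the menu, so the outcome remains $\mu$.

Both sequences end at $(\succ^*_M,\succ_{-M})$. Therefore $\nu=\mu$, and no member of $M$ is strictly better off. \qed

\end{document}
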